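\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\def\bP{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\bD{{\mathbb D}}
\def\bE{{\mathbb E}}
\def\cO{{\mathcal O}}
\def\cN{{\mathcal N}}
\def\BS{{\mathfrak B}}
\def\CS{{\mathfrak C}}
\def\DS{{\mathfrak D}}
\def\X{{\mathfrak X}}
\def\Y{{\mathfrak Y}}
\def\fZ{{\mathfrak Z}}
\def\l{{\lambda}}
\def\s{{\sigma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\codim}{codim}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Degeneracy Loci of Isotropic Morphisms]
{Degeneracy Loci of Isotropic Morphisms for the Classical Groups}
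\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the degeneracy locus formulas of Kresch and Tamvakis in types
$B$, $C$, $D$ from isotropic subbundles to isotropic morphisms. The class
of a locus is its double Schubert polynomial plus one correction term for
each corank. When the rank drops in the expected codimensions, which are
pentagonal numbers, the corrections are given by explicit determinants.
In each of the three types we find all Weyl group elements whose loci
have a formula in Chern classes alone. In type $C$ we also prove a Pfaffian
formula in corank one, and show that expected codimension of the locus is
not by itself enough for any formula in invariants of the morphism and
Chern classes of the flags.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent
The type $A$ formulas of Kempf--Laksov \cite{KL} and Fulton \cite{F1} apply
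to arbitrary morphisms of vector bundles. Their counterparts in the other
classical types concern two isotropic {\em subbundles} $E$, $F$ of a
symplectic or orthogonal bundle $V$ on a variety $\X$. Given flags in $E$
and $F$, each element $w$ of the Weyl group defines a locus
$\X_w\subset\X$. Building on \cite{F2} and \cite{PR}, Kresch and Tamvakis
\cite{KT1} expressed $[\X_w]$ as a double Schubert polynomial $\BS_w$,
$\CS_w$ or $\DS_w$ in the Chern roots $X$, $Y$ of the flags, and computed
it for the maximal Grassmannian elements $w_\l$. There are now also
Pfaffian and raising operator formulas \cite{Ka} \cite{AF}, stable
polynomials \cite{IMN}, formulas for partial flags \cite{Ta}, and versions
in $K$-theory \cite{HIMN}. In all of them $E$ is a subbundle of $V$.

On a Lagrangian Quot scheme one has only a morphism $\phi\colon E\to V$
with isotropic image (see \cite{KT2} \cite{CCH}). Kresch and Tamvakis
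defined Lagrangian degeneracy loci for such morphisms, and showed that
for $E$ of rank $2$ and $\l=(2,1)$ no polynomial in Chern classes computes
their class \cite[Section 4]{KT1}. This leaves two questions: what is the
class, and for which $w$ do Chern classes suffice? We answer both.

Suppose that $V$ is symplectic of rank $2n$ and $E$ has rank $n$. The locus
$D_r$ where $\dim\ker\phi\geq r$ has expected codimension $r(3r+1)/2$, and
we call $\phi$ {\em regular} if no $D_r$ is larger than expected. Let
$p_r\colon\wt D_r\to\X$ parametrize the $r$-planes in the kernel of $\phi$.
For regular $\phi$ the scheme $\wt D_r$ carries a natural cycle $\bD_r$,
and our main formula (Theorem \ref{regthm}) reads
\begin{equation}
\label{intro}
[\X_w]=\CS_w(X,Y)\cap[\X]+
\sum_{r=1}^n(-1)^r\,p_{r*}\bigl(\nabla_r\wh{\CS}_w\cap\bD_r\bigr).
\end{equation}
Here $\nabla_r\wh\CS_w$ is an explicit polynomial in Chern classes on
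$\wt D_r$. We assume that $\X$ is Cohen-Macaulay, and that $\X_w$ has pure
codimension $\ell(w)$ with no component inside $D_2$. When $E$ is a
subbundle the sum vanishes, and (\ref{intro}) is \cite[Theorem 3]{KT1}.
We prove the following further results.

\medskip
\noindent
(i) (Arbitrary morphisms) Regularity can be dropped, at the price of less
explicit correction terms (Theorem \ref{genthm}). The condition on the
components of $\X_w$ cannot then be dropped, whatever invariants of $\phi$
one allows (Proposition \ref{noformula}). It is unnecessary when the
classifying map of $\phi$ is flat.

\medskip
\noindent
(ii) (Maximal Grassmannian) For $w=w_\l$ the sum in (\ref{intro}) stops at
$r=\lfloor\ell(\l)/2\rfloor$, and no formula of this kind stops earlier
(Corollary \ref{lagcor}, Proposition \ref{optimal}). If $\X$ is smooth and
$D_2$ is empty, then $[\X_\l]$ is a Pfaffian of corrected two-row classes
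(Theorem \ref{pfthm}).

\medskip
\noindent
(iii) (Orthogonal groups) Formula (\ref{intro}) has analogues for regular
morphisms in types $B$ and $D$, with $2$ inverted. Here we require that the
classifying map be flat or that no component of $\X_w$ lie in $D_1$
(Theorem \ref{orththm}).

\medskip
\noindent
(iv) (Classification) Let $|w|\in S_n$ be obtained by erasing the bars of
$w$. A Chern class formula valid for all isotropic morphisms exists exactly
when $\ell(w)\leq\ell(|w|)+1$ in type $C$, when $w\in S_n$ in type $B$, and
when $w\in S_n$ and $w_1=1$ in type $D$ (Theorem \ref{classthm}).

\medskip

To prove (\ref{intro}) we enlarge the image of $\phi$ to a maximal isotropic
subbundle $S$, apply the known formula to $S$, and compare the Chern classes
of $S$ and $E$ by a residue identity. A dimension count then evaluates each
term. The residue calculation is of a kind familiar from wall-crossing and
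from symmetric interpolation (compare \cite{KSV}). The embedding in Lemma
\ref{cm} is modelled on Fulton's treatment of matrix Schubert varieties
\cite{F1}. The rank two identity behind our Pfaffian formula appears, for
$Y=0$, in \cite[Section 2.3]{KT2}, where it is used to obtain a Pfaffian
relation on Quot schemes.

Section \ref{alg} contains the algebra. Sections \ref{symp} and \ref{orth}
treat the symplectic and orthogonal loci. Section \ref{ex} gives the
classification and the examples which show that the results are sharp.
We work over $\C$, varieties are irreducible, and \cite{F3} is our reference
for intersection theory. An empty locus is regarded as having the expected
codimension.

\section{Correction operators}
\label{alg}

\subsection{Initial definitions}
We use the notation of \cite{KT1} for partitions and barred permutations.
Thus $W_n$ is generated by $s_0,\ldots,s_{n-1}$. For a strict partition $\l$
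with $\l_1\leq n$, the element $w_\l$ begins with
$\ov\l_1,\ov\l_2,\ldots$ and continues with unbarred entries in increasing
order.

Let $X$, $Y$, $Z$ be alphabets of $n$ variables each, and let $\Lambda$ be
$\Z[X,Y]$, with $2$ inverted in the orthogonal types. Given $r$ with
$0\leq r\leq n$, let $T=(t_1,\ldots,t_r)$ and $U$ be alphabets of size $r$,
and $X'$ one of size $n-r$. For any two alphabets put
\[
R(A,B)=\prod_{a\in A,\ b\in B}(a-b),
\]
and write $-A$ and $A^2$ for the alphabets of negatives and of squares.

Rational functions of the $t_a$ are expanded at infinity. If $g(T)$ is a
symmetric Laurent series, let $\langle g\rangle$ be the coefficient of
$t_1^{-1}t_2^{-2}\cdots t_r^{-r}$ in $g\prod_{a<b}(t_a-t_b)$. By the
Vandermonde expansion, $r!\,\langle g\rangle$ is the coefficient of
$(t_1\cdots t_r)^{-1}$ in $g\prod_{a\neq b}(t_a-t_b)$.

\begin{defn}
For $f\in\Lambda[Z]^{S_n}$, let $f(X',T)$ be the result of substituting
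$X'\cup T$ for $Z$, and set
\[
\nabla_rf=\Bigl\langle f(X',T)\,
\frac{R(T^2,X'^2)}{R(T,U)\,R(T^2,Y^2)}\prod_{a<b}(t_a+t_b)\Bigr\rangle .
\]
Define $\nabla_r^+f$ in the same way, with an extra factor
$t_1\cdots t_r$ inside the bracket.
\end{defn}

These operators are $\Lambda$-linear, and $\nabla_r$ lowers degrees by
$r(3r+1)/2$. To apply them to a polynomial $P(X,Y)$ which is not symmetric
in $X$, we first form
\[
\wh P(Z)=\sum_{\s\in S_n}\s\Bigl(P(Z,Y)\prod_{a>b}
\frac{x_a-z_b}{z_a-z_b}\Bigr)\in\Lambda[Z]^{S_n},
\]
where $\s$ permutes $Z$ only. When $Z=X$ only the term $\s=1$ survives, so
$\wh P(X)=P(X,Y)$. In particular the constant $\wh 1$ equals $1$. Hence
$\wh P(Z)=P(Z,Y)$ whenever $P$ is symmetric in $X$.

\subsection{Main identities}
Define $h_m$, with $h_m=0$ for $m<0$, by
\[
\frac{R(t^2,X'^2)}{R(t,U)\,R(t^2,Y^2)}=\sum_{m\geq0}h_m\,t^{-3r-m}.
\]

\begin{prop}[Determinantal formula]
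\label{det}
If $f(X',T)=\sum_\mu f_\mu(X')\,s_\mu(T)$ is the expansion in Schur
polynomials, then
\[
\nabla_rf=\sum_\mu f_\mu(X')\,
\det\bigl(h_{\mu_i-i+2j-2r-1}\bigr)_{1\leq i,j\leq r}.
\]
For $\nabla_r^+f$, replace $\mu_i$ by $\mu_i+1$ in the determinant.
If $f$ has degree less than $2r$ in each $z_j$, then $\nabla_rf=0$.
\end{prop}
\begin{proof}
We have
\[
s_\mu(T)\prod_{a<b}(t_a+t_b)\prod_{a\neq b}(t_a-t_b)=
\det(t_a^{\mu_i+r-i})\,\det(t_a^{2j-2}).
\]
Expand both determinants and extract the coefficient of each $t_a^{-1}$
separately. This gives $r!$ times the stated determinant, whose first
column vanishes if $\mu_1<2r$.
\end{proof}

\begin{prop}[Interpolation]
\label{interp}
For every $f\in\Lambda[Z]^{S_n}$,
\[
f(Z)=\sum_{r=0}^n(-1)^r\sum_{\substack{X=U\sqcup X'\\ |U|=r}}
\frac{R(U,Z)}{R(U,X')}\,
\Bigl\langle f(X',T)\,\frac{R(T,X')}{R(T,U)\,R(T,Z)}\Bigr\rangle .
\]
\end{prop}
\begin{proof}
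Regard the $x_i$ and $z_j$ as distinct complex numbers, let
$T_n=(t_1,\ldots,t_n)$, and consider
\[
\frac{f(T_n)\prod_{a\neq b}(t_a-t_b)}{n!\,R(T_n,X)\,R(T_n,Z)}.
\]
Summing the residues at the points of $Z$, in every variable, gives
$f(Z)/R(Z,X)$. In each variable this sum equals the coefficient of
$t_a^{-1}$ at infinity minus the sum of the residues at the points of $X$.
Expand the product of these $n$ differences. Two variables cannot use the
same point of $X$, so
\[
\frac{f(Z)}{R(Z,X)}=\sum_{r,\,U}
\frac{(-1)^{n-r}}{R(X',U)\,R(X',Z)}
\Bigl\langle f(X',T)\,\frac{R(T,X')\,R(X',T)}{R(T,X)\,R(T,Z)}\Bigr\rangle .
\]
Now multiply by $R(Z,X)=(-1)^nR(U,Z)R(X',Z)$ and cancel.
\end{proof}

\subsection{A Pfaffian identity}
\label{pfsec}
For $1\leq a\leq n$ let $c^a_m(Z)$ be the term of degree $m$ in
$\prod_j(1+z_j)/\prod_{i\leq n+1-a}(1-y_i)$. Set $c^0_0=1$, and $c^a_m=0$
for $m<0$. Define
\[
Q^{a,b}_{k,l}=c^a_kc^b_l+2\sum_{j\geq1}(-1)^jc^a_{k+j}c^b_{l-j},\qquad
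Q_{a,b}=Q^{a,b}_{a,b},\qquad Q_\l=\Pf(Q_{\l_i,\l_j})_{i<j},
\]
where a zero part is appended to $\l$ if its length is odd. These are
Kazarian's Pfaffians \cite{Ka}; see \cite[Section 2]{AF}. Take $r=1$ and
$U=(u)$, let $v$ be a further variable, and put
\[
\nabla f=\Bigl\langle\frac{f(X',t)}{(t-u)(t^2-v^2)}\Bigr\rangle,\qquad
Lf=f(X',u)-(u^2-v^2)\nabla f .
\]

\begin{prop}
\label{pfprop}
We have $\nabla Q_{a,b}=Q^{a,b}_{a-1,b-1}(X')$ and
$LQ_\l=\Pf(LQ_{\l_i,\l_j})$.
\end{prop}
\begin{proof}
From $c^a_m(X',t)=c^a_m(X')+t\,c^a_{m-1}(X')$ we get
\[
Q_{a,b}(X',t)=Q_{a,b}+t\,(c^a_{a-1}c^b_b-c^a_ac^b_{b-1})
+t^2\,Q^{a,b}_{a-1,b-1},
\]
with the coefficients evaluated at $X'$. This proves the first assertion.
It also shows that the skew-symmetric matrices
$A^\pm=(Q_{\l_i,\l_j}(X',\pm v))$ differ by a matrix of rank at most two.
Hence $\Pf(\alpha A^++(1-\alpha)A^-)$ is an affine function of $\alpha$.
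The second assertion follows, because
$Lf=\alpha f(X',v)+(1-\alpha)f(X',-v)$ for $\alpha=(v+u)/2v$.
\end{proof}

\section{Symplectic degeneracy loci for morphisms}
\label{symp}

\subsection{The loci}
\label{loci}
First let $E$ and $V$ be vector spaces. Choose a basis $e_1,\ldots,e_n$ of
$E$, and let $E_p$ be spanned by the last $p$ vectors. Choose a symplectic
basis $v_{\ov n},\ldots,v_{\ov1},v_1,\ldots,v_n$ of $V$, with $v_{\ov i}$
dual to $v_i$, and let $F_q$ be spanned by the first $q$ vectors.

Let $N\subset\Hom(E,V)$ be the variety of maps with isotropic image. It is
the birational image of the vector bundle $\Hom(E,S)$ over the Lagrangian
Grassmannian $LG(V)$, where $S$ is the tautological subbundle. The maps of
corank $r$ form one orbit of $GL(E)\times Sp(V)$ in $N$. Its inverse image
in $\Hom(E,S)$ has codimension $r^2$, and the fibers are copies of
$LG(r,2r)$. The orbit therefore has codimension
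\[
d_r=r^2+\tbinom{r+1}{2}=r(3r+1)/2.
\]
The differential at $\phi$ of the $\binom n2$ equations of $N$ has cokernel
$\wedge^2(\ker\phi)^*$, so $N$ is smooth at maps of corank at most one.

For $w\in W_n$ define $\phi_w(e_j)=v_{w_j}$. Let $N_w$ be the closure of the
orbit of $\phi_w$ under the stabilizers of the two flags. An injective
$\phi$ lies in $N_w$ exactly when $\phi(E_\bullet)$ lies in the Schubert
variety $\Omega_w$ of \cite[Section 2.1]{KT1}. In particular $N_w$ has
codimension $\ell(w)$ in $N$.

\begin{lemma}
\label{cm}
The variety $N_w$ is normal and Cohen-Macaulay. It consists of the
$\phi\in N$ such that
$\dim(E_p\cap\phi^{-1}F_q)\geq\dim(E_p\cap\phi_w^{-1}F_q)$ for all $p,q$.
\end{lemma}
\begin{proof}
Give $\wt V=E\oplus V\oplus E^*$ the sum of the form on $V$ and the standard
form on $E\oplus E^*$. The subspaces $E_p$ and $E\oplus F_q$ determine a
Borel subgroup of $Sp(\wt V)$. Consider the injective maps
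$(g,\phi)\colon E\to E\oplus V$ with $g\in\End(E)$ and $\phi\in N_w$.
They form an irreducible closed subset of the space of injective isotropic
maps $E\to\wt V$. This subset is stable under the Borel subgroup, and under
the stabilizer of $E_\bullet$ acting on the source. It is thus a principal
bundle over a Schubert variety of isotropic flags of dimensions
$1,\ldots,n$ in $\wt V$. It contains $GL(E)\times N_w$ as an open subset.
Schubert varieties are normal and Cohen-Macaulay \cite[Chapter 3]{BK}, and
in type $C$ they are described by their rank conditions. Here these reduce
to the stated ones.
\end{proof}

Now let $E_\bullet$ and $F_\bullet\subset V$ be flagged bundles on a variety
$\X$ of dimension $d$, with $V$ symplectic. As in \cite{KT1}, set
\[
x_i=-c_1(E_{n+1-i}/E_{n-i}),\qquad y_i=-c_1(F_i/F_{i-1}).
\]
The varieties $N_w\subset N$ give fiber bundles $\cN_w\subset\cN$ over $\X$.
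An {\em isotropic morphism} $\phi\colon E\to V$ is a section of $\cN$, and
its {\em degeneracy locus} is the scheme $\X_w=\phi^{-1}(\cN_w)$.

Write $\X_\l$ for $\X_{w_\l}$. A point lies in $\X_\l$ when the image $I$ of
$\phi$ there is contained in a Lagrangian $S$ with
$\dim(S\cap F_{n+1-\l_i})\geq i$ for all $i\leq\ell(\l)$. This is
equivalent to
\begin{equation}
\label{lagloc}
\dim(I^\perp\cap F_{n+1-\l_i})\geq i\qquad(1\leq i\leq\ell(\l)),
\end{equation}
because $S\subset I^\perp$, and conversely one may take
$S=I+(I^\perp\cap F_n)$. So as a set $\X_\l$ is the locus $\X'_\l$ of
\cite[Section 4.1]{KT1} for the transposed morphism $V\to E^*$.

Let $D_r\subset\X$ be the set where $\phi$ has corank at least $r$, and put
$D_r^\circ=D_r\ssm D_{r+1}$. The bundle of frames of $\X$, which
parametrizes bases of $E$ and symplectic bases of $V$, maps to $N$ by
taking the matrix of $\phi$.

\begin{defn}
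The morphism $\phi$ is {\em regular} if $\codim D_r\geq d_r$ for all $r$.
It is {\em flat} if the map from the bundle of frames to $N$ is flat.
\end{defn}

Flat morphisms are regular, and the tautological morphism on $\cN$ is flat.
If $\X$ is Cohen-Macaulay and $D_2=\emptyset$, then a regular morphism is
flat, since the bundle of frames maps equidimensionally to a smooth
variety.

\subsection{Main representation theorem}
Let $\pi\colon\wh\X\to\X$ be the zero scheme of $E\to V/S$ in the Lagrangian
Grassmann bundle of $V$. It is the pullback of $\wh\cN=\Hom(E,S)$ by the
section $\phi$. Over $\X\ssm D_2$ this section is a regular embedding, so
the refined pullback $\phi^![\wh\cN]$ is defined there. Choose any class
$\Gamma\in CH_d(\wh\X)$ which extends it.

On the Grassmann bundle $G_r(E)$ let $K$ be the tautological subbundle of
rank $r$, and put $E'=E/K$. From now on $U$, $X'$ and $Z$ are the Chern
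roots of $K^*$, $E'^*$ and $S^*$. Thus $h_m=c_m(E'+E'^*-K-V)$ in
Proposition \ref{det}, and
\begin{equation}
\label{whitney}
R(t,Z)\,R(t,-Z)=R(t^2,Y^2).
\end{equation}
Let $p_r\colon\wt D_r\to\X$ be the zero scheme of $K\to V$ in $G_r(E)$.
Then $\wh D_r=\wt D_r\times_\X\wh\X$ is the zero scheme of $K\to S$ in
$G_r(E)\times_\X\wh\X$. Applying the localized top Chern class of
$K^*\otimes S$ to the pullback of $\Gamma$ gives a class
$\Gamma_r\in CH_{d-r^2}(\wh D_r)$. For $m\leq r$ define
\[
\Phi_{r,m}=\pi_*\Bigl(\prod_{a=1}^mR(t_a,-Z)\cap\Gamma_r\Bigr)
\in CH_*(\wt D_r)[t_1,\ldots,t_m].
\]
These classes do not depend on the flags.

Let $P_w(X,Y)$ be any polynomial which represents $[\X_w]$ for subbundles.
One may take $\CS_w$ by \cite[Theorem 3]{KT1}, or $Q_\l$ when $w=w_\l$ by
\cite{Ka} \cite{AF}.

\begin{thm}[Locus Representation]
\label{genthm}
Let $\phi$ be any isotropic morphism on a Cohen-Macaulay variety $\X$.
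If $\X_w$ has pure codimension $\ell(w)$ and no component contained in
$D_2$, then in $CH_*(\X)$
\[
[\X_w]=\sum_{r=0}^n(-1)^r\,p_{r*}\Bigl\langle\wh P_w(X',T)\,
\frac{R(T,X')}{R(T,U)\,R(T^2,Y^2)}\cap\Phi_{r,r}\Bigr\rangle .
\]
\end{thm}
\begin{proof}
We show that both sides equal $\pi_*(\wh P_w(Z)\cap\Gamma)$.

Define $\theta\colon CH_k(\wh\X)\to CH_{k-\ell(w)}(\X_w)$ in three steps.
First pull back to the bundle of complete flags $S_\bullet$ in $S$, with
$z_i=-c_1(S_{n+1-i}/S_{n-i})$. Second, impose the conditions
$\phi(E_i)\subset S_i$ by the localized top Chern class of the quotient of
$\Hom(E,S)$ by the maps which preserve the flags. This quotient has top
Chern class $\prod_{a>b}(x_a-z_b)$. Third, intersect with the relative
Schubert variety $\Omega_w$ in the isotropic flag bundle $F(V)$, and push
forward to $\X_w$.

The third step makes sense for a cycle $\alpha$ on any scheme $\Y$ over
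$F(V)$. Indeed $\Omega_w$ is flat over $\X$, and we apply to
$\alpha\times_\X\Omega_w$ the Gysin map of the graph
$\Y\to\Y\times_\X F(V)$, a regular embedding. This operation commutes with
proper pushforward, flat pullback and Gysin maps \cite[Chapter 6]{F3}. It
refines cap product with $P_w(Z,Y)$, since by resolution of singularities
this need only be checked on smooth varieties.

By the Gysin formula for flag bundles, the image of $\theta(\Gamma)$ in
$CH_*(\X)$ is $\pi_*(\wh P_w(Z)\cap\Gamma)$. For the tautological morphism
on $\cN$, the three steps take $[\wh\cN]$ to the pushforward of the vector
bundle over $\Omega_w$ of maps with $\phi(E_i)\subset S_i$. This bundle maps
birationally onto $\cN_w$, so $\theta[\wh\cN]=[\cN_w]$. Over $\X\ssm D_2$ we
therefore have $\theta(\Gamma)=\phi^![\cN_w]=[\X_w]$, by Lemma \ref{cm} and
\cite[Proposition 7.1]{F3}. As no component of $\X_w$ lies in $D_2$, it
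follows that $\theta(\Gamma)=[\X_w]$.

Next apply Proposition \ref{interp} to $f=\wh P_w$. The operation
$g\mapsto\sum_Ug/R(U,X')$ is the Gysin map of $G_r(E)$, and $R(U,Z)$ is the
top Chern class of $K^*\otimes S$. The $r$th term, capped with $\Gamma$, is
thus $(-1)^r$ times the pushforward of
\[
\Bigl\langle\wh P_w(X',T)\frac{R(T,X')}{R(T,U)R(T,Z)}\Bigr\rangle
\cap\Gamma_r .
\]
Use (\ref{whitney}) to replace $1/R(T,Z)$ by $R(T,-Z)/R(T^2,Y^2)$, and
apply $\pi_*$.
\end{proof}

\subsection{Regular morphisms}
\label{regsec}
Suppose that $\phi$ is regular. The part of $\wh\X$ over $D_r^\circ$ has
dimension at most $d-r^2$. Hence $\Gamma$ is unique: it is the closure of
the section $S=\phi(E)$ over $\X\ssm D_1$. We have
\begin{equation}
\label{pent}
d_{r+j}=d_r+d_j+3rj,
\end{equation}
and the fibers of $\wt D_r$ over $D_{r+j}^\circ$ have dimension $rj$.
So for $j\geq1$ the parts of $\wt D_r$ and $\wh D_r$ over $D_{r+j}^\circ$
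have dimension less than $d-d_r$ and $d-r^2$, respectively.

Over $D_r^\circ$ the bundle $E'$ is a subbundle of $V$, and
$\wh D_r\to\wt D_r$ is the Lagrangian Grassmann bundle of $E'^\perp/E'$.
The top-dimensional cycle $\Gamma_r$ is there the pullback of a unique
cycle. We let $\bD_r$ be its closure, a cycle of dimension $d-d_r$ on
$\wt D_r$. Note that $\bD_0=[\X]$. If $\phi$ is flat, then
$\Gamma_r=[\wh D_r]$ by flat pullback from $N$, and so $\bD_r=[\wt D_r]$.

Put
\[
\Theta_m=\prod_{a<b\leq m}(t_a+t_b)\,\prod_{a\leq m}R(t_a,-X').
\]

\begin{lemma}
\label{key}
If $\phi$ is regular, then $\Phi_{r,m}=0$ for $m<r$, and
$\Phi_{r,r}=\Theta_r\cap\bD_r$.
\end{lemma}
\begin{proof}
After multiplying $\X$ by $m$ projective spaces of large dimension, we may
regard $t_1,\ldots,t_m$ as the Chern roots of a bundle $J^*$. In the total
space of $\Hom(J,V)$ over $\wt D_r$, let $\fZ$ be the scheme where
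$E'\oplus J\to V$ is isotropic. It is the zero scheme of a section of
$\wedge^2J^*\oplus(J^*\otimes E'^*)$, a bundle with top Chern class
$\Theta_m$.

We compare two classes on $\fZ$. Let $\xi$ be the localized top Chern class
of this section, applied to the pullback of $\bD_r$. It has dimension
\[
\delta=d-d_r+m(n+r)-\tbinom m2 .
\]
Let $\eta$ be obtained by pulling $\Gamma_r$ back to $\Hom(J,S)$ and pushing
forward to $\fZ$. It has dimension
$d-r^2+mn=\delta+\binom{r-m+1}{2}$. Under the identification of the Chow
groups of $\Hom(J,V)$ and $\wt D_r$, the classes $\xi$ and $\eta$ become
$\Theta_m\cap\bD_r$ and $\Phi_{r,m}$.

Consider a point of $\wt D_r$ over $D^\circ_{r+j}$, where $\phi$ has image
$I$. The fiber of $\fZ$ consists of the maps $J\to I^\perp$ which are
isotropic in the $2(r+j)$-dimensional space $I^\perp/I$. It is irreducible,
being swept out by the spaces $\Hom(J,S)$ with $S\supset I$. Its
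$\binom m2$ equations have independent differentials where
$J\to I^\perp/I$ is injective. So it is generically reduced, of dimension
$m(n+r+j)-\binom m2$. By (\ref{pent}), the part of $\fZ$ over
$D^\circ_{r+j}$ has dimension at most
\[
\delta-(d_{r+j}-d_r)+rj+mj\ \leq\ \delta-d_j-rj .
\]

Thus $\dim\fZ\leq\delta$, which forces $\eta=0$ when $m<r$. When $m=r$, the
same bound shows that it suffices to compare $\xi$ and $\eta$ over
$D_r^\circ$. There $\fZ$ is cut out by a regular sequence in each fiber, so
$\xi$ is the flat pullback of $\bD_r$. A general point of a fiber determines
$S$, as the sum of $I$ and the image of $J$. Hence $\eta$ is the flat
pullback of $\bD_r$ as well.
\end{proof}

\begin{thm}[Regular Morphisms]
\label{regthm}
Let $\phi$ be a regular isotropic morphism on a Cohen-Macaulay variety
$\X$, and let $\X_w$ have pure codimension $\ell(w)$. Assume that $\phi$ is
flat, or that no component of $\X_w$ lies in $D_2$. Then
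\[
[\X_w]=P_w(X,Y)\cap[\X]+
\sum_{r=1}^n(-1)^r\,p_{r*}\bigl(\nabla_r\wh P_w\cap\bD_r\bigr).
\]
\end{thm}
\begin{proof}
If no component lies in $D_2$, substitute Lemma \ref{key} in Theorem
\ref{genthm}.

Suppose that $\phi$ is flat. Let $\X'\to\X$ be the bundle of pairs of a
complete flag in $E$ and a complete isotropic flag in $V$. The bundle of
frames is a principal bundle over $\X'$, and the locus $\X'_w$ of the
tautological flags lifts to the inverse image of $N_w$. A flat map with
Cohen-Macaulay source has Cohen-Macaulay fibers. So $\X'_w$ is
Cohen-Macaulay, of codimension $\ell(w)$, and has no component over $D_1$.
The formula therefore holds on $\X'$. Pull it back by the section which the
given flags define, using \cite[Proposition 7.1]{F3} once more.
\end{proof}

\subsection{Lagrangian degeneracy loci}
Let $\wt Q_\alpha$ be the polynomials of \cite{PR}. The polynomial
$\wt Q_\alpha(Z)$ has degree at most $\ell(\alpha)$ in each variable, so
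Proposition \ref{det} gives $\nabla_r\wt Q_\alpha=0$ for $2r>\ell(\alpha)$.
For regular $\phi$ set
\[
\wt Q_\alpha(\phi)=\sum_{0\leq 2r\leq\ell(\alpha)}(-1)^r\,
p_{r*}\bigl(\nabla_r\wt Q_\alpha\cap\bD_r\bigr).
\]
Theorem 1 of \cite{KT1} gives an explicit expansion
$\CS_{w_\l}(X,Y)=\sum_\alpha k_{\l\alpha}(Y)\wt Q_\alpha(X)$ over strict
partitions $\alpha$. Each $\alpha$ which occurs is disjoint from a subset
of $\{1,\ldots,n\}$ of size $n-\ell(\l)$, so $\ell(\alpha)\leq\ell(\l)$.
We obtain the following extension of \cite[Corollary 4]{KT1}.

\begin{cor}[Lagrangian Degeneracy Loci]
\label{lagcor}
Under the hypotheses of Theorem \ref{regthm},
\[
[\X_\l]=\sum_\alpha k_{\l\alpha}(Y)\cap\wt Q_\alpha(\phi).
\]
Only the cycles $\bD_r$ with $2r\leq\ell(\l)$ contribute.
\end{cor}

Now let $\X$ be smooth and $D_2=\emptyset$, with no hypothesis on $D_1$.
Then $\phi$ is a section of the smooth open set $\cN^\circ\subset\cN$ of
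maps of corank at most one. Put $\s_w(\phi)=\phi^*[\cN_w]$, which is
$[\X_w]$ whenever $\X_w$ has codimension $\ell(w)$. Let
$j\colon\mathcal D\hookrightarrow\cN^\circ$ be the corank one locus, and put
$\bD_1=\phi^![\mathcal D]$. For regular $\phi$ this agrees with the earlier
definition.

\begin{thm}[Pfaffian Formula]
\label{pfthm}
If $\X$ is smooth and $D_2=\emptyset$, then
$\s_w(\phi)=P_w(X,Y)-p_{1*}(\nabla_1\wh P_w\cap\bD_1)$ for every $w$.
For maximal Grassmannian elements,
\begin{gather*}
\s_{a,b}(\phi)=Q_{a,b}(X)-p_{1*}\bigl(Q^{a,b}_{a-1,b-1}(X')\cap\bD_1\bigr),\\
\s_\l(\phi)=\Pf\bigl(\s_{\l_i,\l_j}(\phi)\bigr)_{i<j}.
\end{gather*}
\end{thm}
\begin{proof}
It suffices to treat the tautological morphism on $\cN^\circ$, where the
first formula is Theorem \ref{regthm}. On $\mathcal D$ let $\pm v$ be the
Chern roots of $E'^\perp/E'$. Then
$R(t^2,Y^2)=(t^2-v^2)R(t^2,X'^2)$, so $\nabla_1$ agrees with the operator
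$\nabla$ of Section \ref{pfsec}. Proposition \ref{pfprop} now gives the
second formula.

The normal bundle of $\mathcal D$ is $K^*\otimes(E'^\perp/E')$, with top
Chern class $\nu=u^2-v^2$. By the self-intersection formula,
\[
(f-j_*g)(f'-j_*g')=ff'-j_*g'',
\]
where $g''$ is the polynomial defined by
$ff'-\nu g''=(f-\nu g)(f'-\nu g')$. The Pfaffian in the statement is
therefore $Q_\l-j_*g$, where $Q_\l-\nu g=\Pf(LQ_{\l_i,\l_j})$ as
polynomials. Proposition \ref{pfprop} gives $g=\nabla Q_\l$, as required.
\end{proof}

\noindent
{\bf Example.} For $n=2$ and $F_\bullet$ trivial, the theorem says that
\[
\s_{2,1}(\phi)=c_1(E^*)c_2(E^*)-p_{1*}(c_1(E'^*)\cap\bD_1).
\]
On the variety $LQ_1(2,4)\times\bP^1$ of \cite[Section 4.5]{KT1}, the bundle
$E$ has a line subbundle $E_1$ on which $\phi$ is everywhere injective.
Put $h=c_1(E_1^*)$ and $k=c_1((E/E_1)^*)$. Then $D_1$ is the zero locus of
$E/E_1\to E_1^\perp/E_1$, with class $h^2+k^2$, and $E'\cong E_1$ on $D_1$.
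We find
\[
[\X_{2,1}]=hk(h+k)-h(h^2+k^2)=h^2(k-h).
\]
In the notation of loc.\ cit.\ $k=h+z+p$, and this is the class
$h^2z+h^2p$ computed there directly. The correction is nonzero although
$\X_{2,1}$ is not contained in $D_1$.

\section{Orthogonal degeneracy loci for morphisms}
\label{orth}

\noindent
Let $V$ be orthogonal of rank $2n+1$ (type $B$) or $2n$ (type $D$), and
invert $2$ in all Chow groups. Replace $LG(V)$ by the Grassmannian of
maximal isotropic subspaces $S$; in type $D$ take only the family
containing $F_n$, as in \cite{KT1}. Let $N$ be the image of $\Hom(E,S)$, and
call a morphism isotropic if its values lie in $N$. Let $N_w$ be the closure
of the set of injective $\phi$ such that $\phi(E_\bullet)$ lies in the
Schubert variety indexed by $w$ in \cite[Section 3]{KT1}. The proof of Lemma
\ref{cm} shows that $N_w$ is normal and Cohen-Macaulay. The corank $r$ orbit
has codimension
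\[
d_r=r(3r+1)/2\ \text{ in type $B$},\qquad
d_r=r(3r-1)/2\ \text{ in type $D$},
\]
and (\ref{pent}) holds in both cases.

Define $\X_w$, regularity and flatness as before. For regular $\phi$, let
$\Gamma$ be the closure of the section $S=\phi(E)$, and define $\Gamma_r$,
$\Phi_{r,m}$ and $\bD_r$ as in Section \ref{symp}.

Type $D$ requires one more class for each $r\geq1$. Over $D_r^\circ$ the
bundle $E'^\perp/E'$ has an Euler class $e$ of degree $r$, due to Edidin and
Graham \cite{EG}. We choose its sign so that it pulls back to
$c_r((S/E')^*)$ on $\wh D_r$. By (\ref{pent}), the part of $\wt D_r$ over
$D_{r+1}$ has dimension less than $d-d_r-r$. So $e\cap\bD_r$ extends
uniquely to a class $\bE_r\in CH_{d-d_r-r}(\wt D_r)$.

\begin{thm}[Locus Representation]
\label{orththm}
Let $\phi$ be a regular isotropic morphism on a Cohen-Macaulay variety
$\X$, and let $\X_w$ have pure codimension $\ell(w)$. Assume that $\phi$ is
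flat, or that no component of $\X_w$ lies in $D_1$. Then in type $B$
\[
[\X_w]=\BS_w(X,Y)\cap[\X]+\sum_{r=1}^n(-2)^r\,
p_{r*}\bigl(\nabla_r\wh\BS_w\cap\bD_r\bigr),
\]
and in type $D$
\[
[\X_w]=\DS_w(X,Y)\cap[\X]+\frac12\sum_{r=1}^n(-2)^r\,
p_{r*}\bigl(\nabla^+_r\wh\DS_w\cap\bD_r+\nabla_r\wh\DS_w\cap\bE_r\bigr).
\]
\end{thm}
\begin{proof}
The flat case reduces to the other as in Theorem \ref{regthm}. The proof of
Theorem \ref{genthm} applies with $D_1$ in place of $D_2$, using the
formulas for subbundles in \cite[Theorems 6 and 9]{KT1}. It remains to
compute $\Phi_{r,r}$. We repeat the proof of Lemma \ref{key} with
$\Sym^2J^*$ in place of $\wedge^2J^*$, which changes the top Chern class to
$2^mt_1\cdots t_m\Theta_m$.

In type $B$ all the dimensions are unchanged. The class of $\Hom(J,S)$ in
$\Hom(J,V)$ is now $\prod_at_aR(t_a,-Z)$. Cancelling $t_1\cdots t_r$ gives
$\Phi_{r,r}=2^r\Theta_r\cap\bD_r$, as needed.

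In type $D$ take $m\leq r-1$. The fibers of $\fZ$ are again irreducible,
since a non-maximal isotropic subspace lies in a maximal one of either
family. They have dimension $m(n+r+j)-\binom{m+1}2$, and
$\dim\eta-\dim\xi=\binom{r-m}2$. When $m=r-1$, a general point of a fiber
over $D_r^\circ$ determines $S$. Hence
\begin{equation}
\label{Dlow}
\Phi_{r,m}=0\quad(m<r-1),\qquad
\Phi_{r,r-1}=2^{r-1}t_1\cdots t_{r-1}\Theta_{r-1}\cap\bD_r .
\end{equation}
We must show that
\[
\Psi=\Phi_{r,r}-2^{r-1}t_1\cdots t_r\Theta_r\cap\bD_r
\]
equals $2^{r-1}\Theta_r\cap\bE_r$. The polynomial $\Psi$ is symmetric. The
coefficient of $t_r^n$ in $\Phi_{r,r}$ is $\Phi_{r,r-1}$, so by
(\ref{Dlow}) $\Psi$ has degree less than $n$ in each variable. It vanishes
when $t_r=-t_{r-1}$, by (\ref{whitney}) and $\Phi_{r,r-2}=0$.

We claim that $R(t_r,-X')$ divides $\Psi$; we may assume $r<n$. By Lagrange
interpolation, the remainder of $R(t,-Z)$ modulo $R(t,-X')$ is
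\[
\sum_j R(-x'_j,-Z)\prod_{i\neq j}\frac{t+x'_i}{x'_i-x'_j}.
\]
Let $\bP(E')$ parametrize the subspaces $K^+\supset K$ of dimension $r+1$.
The displayed sum is the Gysin image from $\bP(E')$ of
$c_n((K^+/K)^*\otimes S)$ times a polynomial in $t$ and the Chern classes of
$E/K^+$. By functoriality of refined Gysin maps, $c_n((K^+/K)^*\otimes S)$
takes the pullback of $\Gamma_r$ to the image of the pullback of
$\Gamma_{r+1}$. The remainder of $\Phi_{r,r}$ is therefore obtained from
$\Phi_{r+1,r-1}$ by pullback, multiplication and pushforward. It vanishes
by (\ref{Dlow}), which proves the claim.

Monic polynomials are not zero divisors, so we can divide $\Psi$ in turn by
all the $R(t_a,-X')$ and all the $t_a+t_b$. Since $\Theta_r$ has degree
$n-1$ in each variable, $\Psi=2^{r-1}\Theta_r\cap\epsilon$ for a class
$\epsilon\in CH_{d-d_r-r}(\wt D_r)$. Restrict this equation over
$D_r^\circ$, divide by $R(t_r,-X')$, and set $t_r=0$. The left side becomes
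$e\cap\Phi_{r,r-1}$, and the right side becomes
$2^{r-1}t_1\cdots t_{r-1}\Theta_{r-1}\cap\epsilon$. By (\ref{Dlow}),
$\epsilon$ restricts to $e\cap\bD_r$, so $\epsilon=\bE_r$.
\end{proof}

\section{Examples: the limits of Chern class formulas}
\label{ex}

\subsection{Classification}
We say that $w$ {\em has a Chern class formula} if there is a
$P\in\Q[X,Y]$ such that $[\X_w]=P(X,Y)$ in $CH(\X)_\Q$ for every isotropic
morphism on a smooth projective variety $\X$ with $\X_w$ of pure
codimension $\ell(w)$.

\begin{thm}[Classification]
\label{classthm}
The element $w$ has a Chern class formula if and only if
\begin{itemize}
\item[(B)] $w\in S_n$, in type $B$;
\item[(C)] $\ell(w)\leq\ell(|w|)+1$, in type $C$;
\item[(D)] $w\in S_n$ and $w_1=1$, in type $D$.
\end{itemize}
In these cases $[\X_w]$ is given by a type $A$ double Schubert polynomial.
\end{thm}

In $W_n$, the length of $w$ counts the pairs $i<j$ with $w_i>w_j$, the pairs
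$i<j$ with $w_i+w_j<0$, and the barred entries. It follows that
\[
\ell(w)-\ell(|w|)=\sum_{w_j\ \mathrm{barred}}
\bigl(1+2\,\#\{\,i<j\ |\ |w_i|<|w_j|\,\}\bigr).
\]
So (C) says that $w$ has at most one bar, placed on a left-to-right minimum
of $|w|$. There are $n!\,(1+\sum_{k=1}^n1/k)$ such elements, and $w_\l$ is
one of them exactly when $\ell(\l)\leq1$.

\begin{proof}
{\em Sufficiency.} Let $m=n$ in types $B$ and $C$, and $m=n-1$ in type $D$.
The form on $V$ gives a map $\beta\colon N\to\Hom(E_m,F_m^*)$. The closure
$M_w$ of $\beta(N_w)$ is a matrix Schubert variety, and is Cohen-Macaulay
\cite{F1}. We show that it has codimension $\ell(w)$ and that
$\beta^{-1}(M_w)=N_w$ as schemes. Then $\X_w$ is a type $A$ locus of
$E_m\to F_m^*$, and its class is a double Schubert polynomial by
\cite[Theorem 8.2]{F1}.

The map $\beta$ is smooth with irreducible fibers over the invertible
matrices. In type $C$ this also holds in corank one. Indeed, in block form
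$\phi=(a,b)$, the equations say that $b^{t}a$ is symmetric; they are linear
in $a$, and independent if $b$ has corank at most one.

In all three types, the $S$ for which $S\to F_m^*$ has rank $m-k$ have
codimension $\binom{k+1}2$. The set where $\beta(\phi)$ has corank $j$
therefore has codimension at least
\[
\min_{k\leq j}\Bigl(\tbinom{k+1}2+j(j-k)\Bigr)=
\min_{k\leq j}\Bigl(\tbinom{j+1}2+\tbinom{j-k}2\Bigr)=\tbinom{j+1}2
\]
in $\Hom(E,S)$, and hence in $N$. The matrices of corank $j$ form one orbit
of codimension $j^2$. So over them the fiber dimension of $\beta$ exceeds
the general one by at most $\binom j2$.

Let $\s=|w|$. The variety $M_\s$ has codimension $\ell(\s)$. It is the
birational image of a vector bundle over a Schubert variety, whose fibers
are spaces of triangular matrices. Triangular matrices of corank $j$ have
codimension at least $\binom{j+1}2$: a $j$-plane with jumps
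$i_1<\cdots<i_j$ moves in a cell of dimension $\sum(i_a-a)$, and vanishing
on it imposes $\sum i_a$ conditions. Consequently
\begin{equation}
\label{bound}
\codim_N\{\,\phi\in\beta^{-1}(M_\s)\ |\ \beta(\phi)
\text{ has corank } j\,\}\ \geq\ \ell(\s)+j .
\end{equation}

Put $\epsilon=\ell(w)-\ell(\s)\in\{0,1\}$. We have $M_w\subset M_\s$, as one
sees by scaling the barred column to zero, and a general matrix in $M_w$ has
corank $\epsilon$. So $\codim M_w\geq\ell(w)$. Equality holds because
$\beta$ is smooth at a general point of $N_w$. Every component of
$\beta^{-1}(M_w)$ has codimension at most $\ell(w)$, so by (\ref{bound}) it
meets the set where the corank is at most $\epsilon$. Thus
$\beta^{-1}(M_w)$ is irreducible, generically reduced and of codimension
$\ell(w)$. It is then Cohen-Macaulay, hence reduced, and equals $N_w$.

\medskip
\noindent
{\em Necessity: a reduction.} Write $w\succeq w'$ if $w=uw'v$ with
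$v\in S_n$ and $\ell(w)=\ell(u)+\ell(w')+\ell(v)$. Given a flat isotropic
morphism on a variety $\Y$, let $\X\to\Y$ be the bundle of pairs of flags in
$E$ and $V$. Each $\X_w$ is the closure of a bundle of Schubert varieties
over $\Y\ssm D_1$. If $w\succeq w'$, then $\X_{w'}$ arises from $\X_w$ by
$\ell(w)-\ell(w')$ operations $q^{-1}q$, where each $q$ is a $\bP^1$-bundle
given by a simple root of one of the two groups. Its class arises by the
corresponding operations $q^*q_*$, which act on polynomials in $X,Y$ as
divided differences. So if $[\X_w]$ is a polynomial in $X,Y$, then so is
$[\X_{w'}]$.

\medskip
\noindent
{\em Type $C$.} Suppose (C) fails. If $w$ has at least two bars, sorting its
entries gives $w\succeq w_\l\succeq s_0s_1s_0$. If it has one bar, sort the
entries before the barred one and then move the barred entry to the second
place. This gives $w\succeq(a,\ov b,\ldots)\succeq s_1s_0s_1$, where
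$0<a<b$.

Let $V_0=\langle v_{\ov2},v_{\ov1},v_1,v_2\rangle$, and let
$\Y\subset\bP(\Hom(\C^2,V_0))$ be the smooth six-dimensional quadric of
isotropic maps. Take $E=\cO(-1)^2\oplus\cO^{n-2}$, with $\phi$ tautological
on $e_1,e_2$ and $\phi(e_j)=v_j$ for $j\geq3$. Here $D_2=\emptyset$, and
$D_1=\bP^1\times\bP^3$ has codimension two, so $\phi$ is flat.

Restrict to the section of $\X\to\Y$ given by the standard flags. By Lemma
\ref{cm}, the loci for $s_0s_1s_0$ and $s_1s_0s_1$ become
\[
\{\phi(e_1),\phi(e_2)\in\langle v_{\ov2},v_{\ov1}\rangle\}
\quad\text{and}\quad
\{\phi(e_1)\in v_{\ov2}^\perp,\ \phi(e_2)\in\langle v_{\ov2}\rangle\}.
\]
Each is a linear $\bP^3$ in $\Y$. A cubic polynomial in $X,Y$ restricts to a
multiple of $c_1(\cO(1))^3$, which is the sum of the classes of the two
rulings. These two classes are independent, so $w$ has no Chern class
formula.

\medskip
\noindent
{\em Type $D$.} If (D) fails, then $w$ is not in the subgroup generated by
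$s_2,\ldots,s_{n-1}$. So $w\succeq s$, where $s$ is one of the two remaining
simple reflections. Repeat the last construction with the orthogonal space
$V_0=\C^2\otimes\C^2$ and the maps $\phi(e_i)=\xi\otimes\eta_i$, $i=1,2$,
ordering the factors so that the image is in the required family. These
maps form the Segre variety $\Y=\bP^1\times\bP^3$.

The morphism is regular, with $D_2=\emptyset$. It is flat, because $N$ is
smooth in corank at most one: it is normal, and its resolution is bijective
there. On the standard section the two Schubert divisors are
$\{\xi\in\C\xi_0\}$ and $\{\eta_2\in\C\eta_0\}$, for fixed $\xi_0,\eta_0$.
Their classes $(1,0)$ and $(0,1)$ are not multiples of
$c_1(\cO(1))=(1,1)$.

\medskip
\noindent
{\em Type $B$.} If $w\notin S_n$, then $w\succeq s_0$. Let
$\mathcal C=\{(a^2,ab,b^2)\}$ be the cone of isotropic vectors in the middle
three-dimensional summand of $V$. On $\bP^1$, with coordinates $[a:b]$,
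take $E=\cO(-2)\oplus\cO^{n-1}$ and the morphisms
\[
\phi_t(e_1)=(a^2,\,tab,\,t^2b^2),\qquad\phi_t(e_j)=v_j\quad(j\geq2),
\qquad t\in\C.
\]
We show that on the bundle $\X$ of pairs of flags, the loci of $\phi_0$ and
$\phi_1$ have pure codimension $\ell(w)$ but different classes.

The rank drops only at $a=t=0$. In the chart $b=1$, the family is pulled
back by the double cover $\C^2\to\mathcal C$ from the evident morphism over
$\mathcal C$. This cone is a transverse slice to the corank one orbit, so
its bundle of frames is smooth over $N$. Hence the locus $\Y_w$ in the
bundle of pairs of flags over $\mathcal C$ is a normal variety. The divisor
$\Y_{s_0}$ contains the whole fiber over the vertex, since the maximal
isotropic subspaces containing a given isotropic $(n-1)$-plane form a curve,
which meets the ample Schubert divisor. Each operation $q^{-1}q$ raises the
dimension of the fiber over the vertex by at most one. So $\Y_w$ contains a
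prime divisor $\Delta$ lying over the vertex.

Write $\cO_{\C^2}=\cO_{\mathcal C}\oplus\mathcal M$, where $\mathcal M$ has
rank one and needs two generators at the vertex. The pullback of
$\mathcal M$ to the discrete valuation ring $\cO_{\Y_w,\Delta}$ has rank one
and needs two generators, so it has torsion. Now consider the total locus
of the family in $\X\times\C$. It is pure of codimension $\ell(w)$ and has
no component in $t=0$, being locally a double cover of $\Y_w$. By the
previous remark, $t$ is a zero divisor in its local ring along $\Delta$.
By \cite[Lemma A.2.7]{F3}, the cycle of the locus of $\phi_0$ exceeds the
specialization of the cycle for $\phi_t$ by a nonzero effective cycle.
As $\X$ is projective, the classes differ.
\end{proof}

\subsection{The number of correction terms}
We return to type $C$.

\begin{prop}
\label{optimal}
Let $2\leq 2r\leq\ell(\l)$. There is a flat isotropic morphism on a
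Cohen-Macaulay variety for which $[\X_\l]$ is not of the form
$\sum_{j<r}p_{j*}(g_j\cap\bD_j)$, with $g_j$ rational polynomials in $X$,
$Y$ and the Chern classes of $K$.
\end{prop}
\begin{proof}
On a product of $n$ projective spaces of large dimension, let $E$ be the sum
of the tautological line bundles, and let $V$ and $F_\bullet$ be trivial.
Take $\X=\cN$. Push forward to the total space of $\Hom(E,V)$, whose Chow
ring is $\Z[X]$ in the degrees concerned.

In the Grassmann bundle over this space, $\wt D_j$ is cut out by regular
sections of $K^*\otimes V$ and then of $\wedge^2E'^*$. So
$p_{j*}(g_j\cap\bD_j)$ becomes
\[
\sum_{|U|=j}\frac{g_j}{R(U,X')}\prod_{u\in U}u^{2n}\prod_{a<b}(x'_a+x'_b).
\]
Set $x_{2i}=-x_{2i-1}$ for $1\leq i\leq r$. If $j<r$, every $X'$ contains
one of these pairs, and the sum vanishes.

The class $[\X_\l]$ becomes $\int_{LG}\s_\l\prod_iR(x_i,-Z)$, where $\s_\l$
is the Schubert class. By (\ref{whitney}), this specializes to a nonzero
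monomial times
\[
\int_{LG}\s_\l\prod_{i>2r}(x_i^n+\s_1x_i^{n-1}+\cdots+\s_n).
\]
The dual partition $\l'$ has $n-\ell(\l)\leq n-2r$ parts, so one coefficient
of this polynomial is $\int\s_\l\prod_i\s_{\l'_i}$. It is positive, because
$\s_{\l'}$ occurs in $\prod_i\s_{\l'_i}$ by the Pieri rule \cite{HB}.
\end{proof}

\subsection{Components in corank two}
In type $A$ it is enough that the locus have the expected codimension. The
analogous statement in type $C$ is false.

\begin{prop}
\label{noformula}
Let $n=3$ and $\l=(3,1)$. There are an isotropic morphism on $\bP^4$ and two
trivial isotropic flags $F_\bullet$ whose loci $\X_\l$ both have the
expected codimension but have different classes. Thus under this hypothesis
alone, $[\X_\l]$ is not determined by $\phi$ and the Chern classes of the
flags.
\end{prop}
\begin{proof}
Let $V$ be trivial and $E=\cO\oplus\cO(-1)^2$. Send the first summand to
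$v_1$, and map the second to $\langle v_2,v_3\rangle$ by a $2\times2$ matrix
of independent linear forms. Then $D_2$ is a single point, where the image
is $\langle v_1\rangle$. Take $F_3=\langle v_{\ov3},v_{\ov2},v_{\ov1}\rangle$,
so that $\dim(I^\perp\cap F_3)$ is the corank of $\phi$. By (\ref{lagloc}),
the locus $\X_\l$ is this point if $F_1\perp v_1$, and is empty otherwise.
\end{proof}

\end{document}
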